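\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title{A short proof of the central limit theorem\\ for convex transport costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dedecker, Merlev\`ede and Rio bounded the convex transport cost between a sum of i.i.d.\ random variables and the corresponding normal law, uniformly in the number of summands and with explicit constants. We give a short, self-contained proof of a stronger bound. It uses one exact integration-by-parts identity, the time derivative of a quantile function, and Jensen's inequality. The same identity shows that the constant for the quadratic cost is less than one, as they conjectured.
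\end{abstract}

\section{Introduction}

Let $X,X',X_1,\dots,X_n$ be i.i.d.\ real random variables with $\E X=0$, $\E X^2=\sigma^2>0$ and $\E|X|^3<\infty$. Put $S=X_1+\dots+X_n$. For an even convex function $\psi\ge0$, let
\[
\kappa_\psi=\inf \E\,\psi(S-G),
\]
the infimum being over all couplings of $S$ with a variable $G\sim N(0,n\sigma^2)$. Write $\kappa_p$ when $\psi(y)=|y|^p$. For $x>0$ define
\[
\psi_x(y)=\begin{cases} y^2/4, & |y|\le 2x,\\ x|y|-x^2, & |y|>2x.\end{cases}
\]
Let $\Psi$ be the class of even convex $C^1$ functions $\varphi$ such that $\varphi(0)=0$, $\varphi'$ is concave on $[0,\infty)$, $\varphi''(0)=1$, and $\varphi'(y)/y\to0$ as $y\to\infty$. The main result of Dedecker, Merlev\`ede and Rio is the following.

\begin{theoremA}[{\cite[Theorems 2.1 and 2.2]{DMR}}]
Let $\mu_3=\E X^3$, $\lambda_3=\E|X|^3$, $\gamma_2=0.64584$ and $C_0=3.0376\,\sigma^2+\sigma^{-4}(0.6\,\lambda_3^2+1.6917\,\mu_3^2)$. For all $n\ge1$, $x>0$ and $\varphi\in\Psi$,
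\begin{align*}
\sqrt{\kappa_{\psi_x}}&\le\sqrt{C_0+\gamma_2\sigma^{-2}\,\E\big[|X|^3\min(|X|,8x)\big]}+0.968\,\sigma^{-2}|\mu_3|,\\
\sqrt{\kappa_{\varphi}}&\le\sqrt{2C_0+8\gamma_2\sigma^{-2}\,\E\big[|X|^3\varphi'(|X|/4)\big]}+1.369\,\sigma^{-2}|\mu_3|.
\end{align*}
\end{theoremA}

\paragraph{Previous work.}
Let $c_p$ be the best constant in $\kappa_p\le c_p\,\sigma^{-2}\E|X|^{p+2}$. Its finiteness is due to Esseen \cite{Es} for $p=1$, to Rio \cite{Rio} for $1<p\le2$, and to Bobkov \cite{Bob} for $p>2$. Goldstein \cite{Go} proved that $c_1\le1$. Theorem A gives $c_2\le 6.825^2$, and it is conjectured in \cite[Section 1]{DMR} that the constant in Rio's bound is less than $1$.

The only earlier proof of Theorem A that I know is the one in \cite{DMR}. It follows the scheme of \cite{Rio} and has four parts:
\begin{enumerate}\itemsep0pt
\item a comparison of $\kappa_{\psi_x}$ with an ideal metric of Zolotarev type;
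\item an intermediate Poisson--Gaussian sum that matches three moments of $S$;
\item two nested Lindeberg replacements, with derivative estimates up to order seven;
\item a separate Poisson--normal transport bound, proved by a dyadic coupling from a Tusn\'ady-type lemma and Goldstein's theorem.
\end{enumerate}

For power costs with $p\ge2$, Bonis \cite{Bon} found another method, based on exchangeable pairs, truncation and an infinite Hermite expansion. Developing it, Fang, Su, Wang and Wang \cite{FSWW} obtained a bound for independent random vectors which in our setting reads $\kappa_2\le2\sigma^{-2}\E(X-X')^4$. Ruan \cite{Ruan} lowered the factor $2$ to $197/108$, which gives $c_2<14.6$. These two bounds need a fourth moment and do not contain Theorem A.

\paragraph{What is new.}
We prove the following theorem without any of the four parts above. The proof also needs no series expansion, no truncation and no solution of Stein's equation.

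\begin{theorem}\label{main}
For every $n\ge1$ there is a coupling of $S$ with $G\sim N(0,n\sigma^2)$ such that, for all $x>0$ and all $\varphi\in\Psi$,
\begin{align}
\E\,\psi_x(S-G)&\le\tfrac9{16}\,\sigma^{-2}\,\E\big[|X|^3\min(|X|,\tfrac83x)\big],\label{m1}\\
\E\,\varphi(S-G)&\le\tfrac32\,\sigma^{-2}\,\E\big[|X|^3\varphi'(\tfrac34|X|)\big].\label{m2}
\end{align}
\end{theorem}

Since $9/16<\gamma_2$, and $\varphi'(3y)\le3\varphi'(y)$ for $y\ge0$, this implies Theorem A with its stated constants. It also shows that the terms in $C_0$ and $\mu_3$ can be deleted.

Section \ref{sec:proof} contains the whole proof. The last two sections are complements. Section \ref{sec:cor} improves two further bounds of \cite{DMR}, and Section \ref{sec:two} proves the conjecture for $p=2$:

\begin{theorem}\label{two}
$c_2\le(3+\sqrt5)/6<0.873$.
\end{theorem}

The conjecture for $1<p<2$ is not settled here.

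\paragraph{The idea and its sources.}
We add to $S$ an independent variable $\xi$ with the zero-bias law of $X$, constructed as in Goldstein and Reinert \cite{GR}. This smoothing was used by Chatterjee \cite{Ch} for random signs and by Bhattacharjee and Goldstein \cite{BG} for more general summands. The latter obtain
\[
\E[Sf(S+\xi)]=\E\Big[\Big(\sum_i X_i^2-S\xi\Big)f'(S+\xi)\Big],
\]
and apply it to bounded summands with vanishing third moment. Our observation is that the coefficient can be replaced by $n\sigma^2+S\eta$, where $\eta$ is a mirror image of $\xi$ with the same law. (For random signs $\eta=-\xi$, and this is Chatterjee's identity.) The whole deviation from normality is then the single product $S\eta$ of two independent factors.

We turn this identity into a coupling by the Gaussian interpolation of Otto and Villani \cite{OV}, as Ledoux, Nourdin and Peccati \cite{LNP} do for Stein kernels; see also \cite{LA}. On the line this can be done with quantile functions, for all convex costs at once.

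\section{Proof of Theorem \ref{main}}\label{sec:proof}

Both sides of \eqref{m1} are multiplied by $c^2$ when the random variables and $x$ are multiplied by $c>0$. So in proving \eqref{m1} we assume that $n\sigma^2=1$. The test functions $f,g$ are $C^1$, bounded, and have bounded derivative. We write $\Phi$ for the standard normal distribution function.

\paragraph{Step 1: an exact identity.}
Independently of $S$, draw a pair $(A,B)$ from the probability law
\[
\frac{(b-a)^2}{2\sigma^2}\,P_X(da)\,P_X(db),
\]
and then a uniform point $\xi$ of the segment with endpoints $A$ and $B$. Let $\eta=A+B-\xi$ be its mirror image in that segment. The variables $\xi$ and $\eta$ have the same law. This law has a density, and it has a finite first moment because $\E|X|^3<\infty$.

Averaging the derivatives of $f(y)$ and of $(y-A-B)f(y)$ over the segment gives
\begin{align}
\sigma^2\,\E f'(\xi)&=\tfrac12\,\E\big[(X'-X)(f(X')-f(X))\big]=\E[Xf(X)],\label{zb}\\
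\E\big[f(\xi)-\eta f'(\xi)\big]&=\tfrac1{2\sigma^2}\,\E\big[(X'-X)(X'f(X)-Xf(X'))\big]=\E f(X).\label{mirror}
\end{align}
Put $Y=S+\xi$. Use \eqref{mirror} conditionally on $S$, then the exchangeability of $X,X_1,\dots,X_n$, and then \eqref{zb} conditionally on $S$:
\[
\E\big[S\,(f(Y)-\eta f'(Y))\big]=\E[Sf(S+X)]=n\,\E[Xf(S+X)]=\E f'(Y).
\]
That is,
\begin{equation}\label{key}
\E[Sf(Y)]=\E\big[(1+S\eta)f'(Y)\big].
\end{equation}

\paragraph{Step 2: rotate $Y$ into a normal variable.}
Let $Z$ be standard normal and independent of everything above. For $0\le t\le\pi/2$ put
\[
Y_t=Y\cos t+Z\sin t,\qquad \dot Y_t=Z\cos t-Y\sin t,\qquad V_t=\xi\sin t+\eta SZ\cos t.
\]
By \eqref{key} conditionally on $Z$, and then by Gaussian integration by parts in $Z$,
\[
\sin t\;\E[Sg(Y_t)]=\sin t\cos t\;\E\big[(1+S\eta)g'(Y_t)\big]=\cos t\;\E\big[(1+S\eta)Zg(Y_t)\big].
\]
Since $\dot Y_t+V_t=(1+S\eta)Z\cos t-S\sin t$ and $g$ is arbitrary, this says that
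\begin{equation}\label{vel}
\E[\dot Y_t\mid Y_t]=-\E[V_t\mid Y_t].
\end{equation}

\paragraph{Step 3: follow the quantiles.}
Let $F_t$ and $Q_t$ be the distribution function and the quantile function of $Y_t$. For $t>0$ we have $F_t(y)=\E\,\Phi(z)$, where $z=(y-Y\cos t)/\sin t$. As $Y$ is integrable, this is a $C^1$ function of $(t,y)$, with
\[
\partial_yF_t(y)=\frac{\E\,\Phi'(z)}{\sin t}>0,\qquad
\partial_tF_t(y)=-\frac{\E\big[(z\cos t-Y\sin t)\,\Phi'(z)\big]}{\sin t}.
\]
By Bayes' formula, $b_t(y):=-\partial_tF_t(y)/\partial_yF_t(y)$ equals $\E[\dot Y_t\mid Y_t=y]$. The implicit function theorem, applied to $F_t(Q_t(u))=u$, gives $\partial_tQ_t(u)=b_t(Q_t(u))$.

Since $Y$ has a density, $U=F_0(Y)$ is uniform on $(0,1)$ and $Q_0(U)=Y$ almost surely. Our coupling is
\[
G=\Phi^{-1}(U)=Q_{\pi/2}(U).
\]
As $t\downarrow0$ we have $Y_t\to Y$, so $Q_t\to Q_0$ outside a countable set. Hence, almost surely,
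\begin{equation}\label{rep}
G-S=\xi+\int_0^{\pi/2}b_t(Q_t(U))\,dt.
\end{equation}
The integrand has the law of $b_t(Y_t)$, which is $-\E[V_t\mid Y_t]$ by \eqref{vel}. In particular its $L^1$ norm is at most $2\E|\xi|$, so the integral converges absolutely almost surely.

The right side of \eqref{rep} is an integral against a measure of total mass $L=1+\pi/2$, namely a unit atom plus $dt$. Apply Jensen's inequality to this measure divided by $L$, and then to the conditional expectation. For every even convex $\psi\ge0$ we get
\begin{equation}\label{jensen}
\E\,\psi(S-G)\le\frac1L\Big(\E\,\psi(L\xi)+\int_0^{\pi/2}\E\,\psi(LV_t)\,dt\Big).
\end{equation}

\paragraph{Step 4: evaluate the bound.}
Suppose also that $\psi(0)=0$ and that $r\mapsto\psi(\sqrt r)$ is concave, hence subadditive. This holds for $\psi_x$, because the derivative of $\psi_x(\sqrt r)$ is $\min(1/4,\,x/(2\sqrt r))$.

The variable $SZ$ has mean $0$ and variance $1$, and is independent of $(\xi,\eta)$. Thus $\E[V_t^2\mid\xi,\eta]=\xi^2\sin^2t+\eta^2\cos^2t$. Concavity and subadditivity now give
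\[
\E\,\psi(LV_t)\le\E\,\psi(L\xi\sin t)+\E\,\psi(L\eta\cos t).
\]
Insert this in \eqref{jensen}, recall that $\eta$ has the law of $\xi$, and put
\[
h(y)=\frac1L\Big(\psi(Ly)+\int_0^{\pi/2}\big[\psi(Ly\sin t)+\psi(Ly\cos t)\big]dt\Big).
\]
We obtain
\begin{equation}\label{final}
\E\,\psi(S-G)\le\E\,h(\xi)=\sigma^{-2}\,\E\Big[X\int_0^Xh(y)\,dy\Big].
\end{equation}
The equality is \eqref{zb} with $f'=h$; it extends from compactly supported to all continuous $h\ge0$ by monotone convergence.

Take $\psi=\psi_x$. From $\psi_x(y)\le\min(y^2/4,\,x|y|)$ we get $h(y)\le\min(L^2y^2/4,\,3x|y|)$. Therefore
\[
\E\,\psi_x(S-G)\le\sigma^{-2}\,\E\min\Big(\frac{L^2}{12}X^4,\ \frac32\,x|X|^3\Big).
\]
Since $L^2/12=0.550\ldots<9/16$, this proves \eqref{m1}.

Finally, \eqref{m2} follows from \eqref{m1}, for any $\sigma$, by mixing over $x$ as in \cite{DMR}. If $\varphi\in\Psi$, the right derivative of $\varphi'$ decreases from $1$ to $0$ on $[0,\infty)$, so it is the tail function of a probability measure $\nu$ on $(0,\infty)$. Integrating twice gives
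\[
\varphi'(y)=\int\min(y,s)\,\nu(ds)\quad(y\ge0),\qquad \varphi=\int2\psi_{s/2}\,\nu(ds).
\]
By \eqref{m1}, $2\,\E\,\psi_{s/2}(S-G)\le\frac32\sigma^{-2}\,\E\big[|X|^3\min(\frac34|X|,s)\big]$. Integrating against $\nu$ gives \eqref{m2}. \qed

\section{Power costs and tails}\label{sec:cor}

Part (a) of the next corollary improves Proposition 2.2 of \cite{DMR}, and part (b) improves Theorem 2.3 there.

\begin{corollary}
{\rm(a)} For $1\le p\le2$ we have $c_p\le(1+\pi/2)^2/3<2.21$.

{\rm(b)} Let $D$ be the absolute difference between $S$ and the $N(0,n\sigma^2)$ variable coupled to it by the quantile transformation. Put $\widetilde H_D(t)=\inf_{s<t}\E(D-s)_+/(t-s)$. Then, for $t>0$,
\[
t^2\,\widetilde H_D(t)\le\tfrac94\,\sigma^{-2}\,\E\big[|X|^3\min(|X|,\tfrac43t)\big].
\]
\end{corollary}

\begin{proof}
(a) By scaling and \eqref{final} with $\psi(y)=|y|^p$,
\[
c_p\le\frac{L^{p-1}}{p+1}\Big(1+2\int_0^{\pi/2}\sin^pt\,dt\Big).
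\]
The right side is log-convex in $p$. It equals $3/2$ at $p=1$ and $L^2/3$ at $p=2$.

(b) The quantile coupling minimizes $\E\,\psi(S-G)$ for every even convex $\psi\ge0$ \cite[Theorem 8.1]{Ma}. Also $(y-s)_+\le\psi_s(y)/s$ for $s>0$. Taking $s=t/2$, as in \cite{DMR}, gives $t^2\widetilde H_D(t)\le4\kappa_{\psi_{t/2}}$. Now apply \eqref{m1}.
\end{proof}

\section{Proof of Theorem \ref{two}}\label{sec:two}

For the quadratic cost we can insert the transport map directly into \eqref{key}, in the spirit of Bolley, Gentil and Guillin \cite{BGG}. Assume that $\E X^4<\infty$ and $n\sigma^2=1$, and keep the notation of Section \ref{sec:proof}.

Let $\rho$ be the density of $Y$. Almost surely $Y$ lies in the open interval $J=\{0<F_0<1\}$, and $G=T(Y)$ with $T=\Phi^{-1}\circ F_0$. On $J$ the map $T$ is nondecreasing and locally absolutely continuous, with $T'=\rho/\Phi'(T)$ almost everywhere.

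Let $W\in L^2$ be centered, and let $f$ be nondecreasing and locally absolutely continuous on $J$, with $f(Y)\in L^2$. Fix $y_0\in J$ and write $f(Y)-f(y_0)=\int_Jf'(y)(\one_{Y>y}-\one_{y_0>y})\,dy$. Fubini's theorem gives
\begin{equation}\label{cov}
\E[Wf(Y)]=\int_Jf'(y)\,\E[W\one_{Y>y}]\,dy.
\end{equation}

Put $\tau(y)=\E[1+S\eta\mid Y=y]$. Compare \eqref{key} with \eqref{cov} for $W=S$, taking $f'\ge0$ continuous with compact support in $J$. For almost every $y\in J$ this gives
\[
\tau(y)\rho(y)=\E[S\one_{Y>y}]=\E\big[S(\one_{S+\xi>y}-\one_{\xi>y})\big]\ge0.
\]
So $\tau(Y)\ge0$ almost surely. Also $\E[G\one_{Y>y}]=\E[G\one_{G>T(y)}]=\Phi'(T(y))$. Use \eqref{cov} twice, and then the arithmetic--geometric mean inequality:
\[
\E[SG]+\E[GY]=\int_J\Big(\frac{\tau\rho^2}{\Phi'(T)}+\Phi'(T)\Big)dy\ge2\int_J\sqrt\tau\,\rho\,dy=2\,\E\sqrt{\tau(Y)}.
\]
Since $\E[SY]=\E G^2=\E\,\tau(Y)=1$, it follows that
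\[
\E\big[(S-G)(Y-G)\big]\le\E\big(\sqrt{\tau(Y)}-1\big)^2\le\E\big(\tau(Y)-1\big)^2\le\E(S\eta)^2=\E\xi^2.
\]
Put $d=\|S-G\|_2$. As $Y-G=S-G+\xi$, the left side is at least $d^2-d\|\xi\|_2$. Hence $d\le\frac{1+\sqrt5}2\|\xi\|_2$. The equality in \eqref{final}, with $h(y)=y^2$, gives $\E\xi^2=\E X^4/(3\sigma^2)$. Therefore
\[
\kappa_2\le d^2\le\frac{3+\sqrt5}6\,\sigma^{-2}\,\E X^4,
\]
which proves the theorem. \qed

\end{document}
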